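\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}{Claim}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\e}{\varepsilon}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\Norm}[1]{\Bigl\lVert #1\Bigr\rVert}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ran}{ran}

\begin{document}

\title[A non-diagonal projection]{An elementary construction of a non-diagonal projection inside Gowers unconditional space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Manoussakis and Pelczar-Barwacz proved that a direct sum of two block subspaces of Gowers unconditional space can carry a bounded projection which is not diagonal modulo strictly singular operators. We give a short self-contained proof. It applies to every unconditional basis whose sums of $N$ terms have norm $N^{1-o(1)}$ and $o(N)$, and it makes no use of the coding of special functionals. Together with the original estimate of Gowers, the same construction gives such a projection inside every subspace of his space.
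\end{abstract}

\maketitle

W.T.~Gowers \cite{G} solved the hyperplane problem by means of a space $X_U$ with an unconditional basis, modelled on the hereditarily indecomposable space of \cite{GM0}. Disjointly supported infinite dimensional subspaces of $X_U$ are never isomorphic, that is, $X_U$ is tight by support in the sense of \cite{FR1}. Moreover, each bounded operator on $X_U$ has the form $D+S$ with $D$ diagonal and $S$ strictly singular \cite{GM}. In Problems 5.12 and 5.13 of \cite{G2} Gowers asked whether operators defined on subspaces of a tight by support space, or at least of $X_U$, must have this form too.

A.~Manoussakis and A.~Pelczar-Barwacz showed that the answer is negative. Their main result \cite[Theorem 2.6]{MP} provides block subspaces $Y=[y_n]$ and $Z=[z_n]$ of $X_U$ such that
\begin{enumerate}
\item[(D1)] $\supp y_n\cup\supp z_n<\supp y_{n+1}\cup\supp z_{n+1}$ for all $n$,
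\item[(D2)] the unit spheres of $Y$ and $Z$ are at positive distance,
\item[(D3)] no partition $\N=F\cup G$ makes both coordinate projections $P_F|_Z$ and $P_G|_Y$ strictly singular.
\end{enumerate}
The projection of $Y+Z$ onto $Y$ is then a counterexample. Their proof takes the $\ell_1$-spreading model found in Schlumprecht space by D.~Kutzarova and P.-K.~Lin \cite{KL} and moves it to $X_U$ by identifying the spreading model of the basis as in \cite{AS}. It derives (D2) from results of \cite{S}, and (D3) from two estimates on special functionals. With the special rapidly increasing sequences of \cite{FS} the example is then rebuilt in an arbitrary subspace \cite[Theorem 2.10]{MP}. We know of no other proof. For recent work on the form $D+S$ and on operators in tight by support spaces see \cite{AA,W}.

We obtain (D1)--(D3) without any of these tools. Our vectors are
$$
y_n=u_n+(\text{small scalar})\,v_n,\qquad z_n=u_n+(\text{large scalar})\,w_n,
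$$
where $u_n$ and $w_n$ are single basis vectors. Property (D2) comes from one inequality satisfied by $(v_n)$ (Lemma \ref{dom}). For (D3) it suffices that $(w_n)$ does not dominate $(u_n)$ on certain infinite sets, and this is arranged by exchanging the two names if necessary. The argument needs only rough bounds on sums of basis vectors, so it works in a whole class of spaces (Theorem \ref{general}). Section 1 and Fact \ref{growth} form a complete proof of the main result of \cite{MP} (Theorem \ref{main}). At the end we run the same construction in any subspace of $X_U$ (Theorem \ref{hered}). Only this last step involves the coding and results from the literature, namely four standard lemmas of \cite{GM}.

Some ingredients are borrowed. Conditions (D1)--(D3) and Lemma \ref{proj} are from \cite{MP}. Lemma \ref{dom} combines the blocking argument of R.C.~James \cite{J} with the idea of adding up sequences that resemble $\ell_1^k$ for growing $k$. This idea was used to produce strictly singular non-compact operators in \cite{G3}, \cite{AOST} and \cite[Proposition 2.7]{S}, and a domination of the same kind underlies (D2) in \cite{MP}. Lemma \ref{gowers} is the argument of \cite{G}. Our contribution is the choice of $y_n$ and $z_n$ and the way (D2) and (D3) are verified.

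\medskip

We fix some notation. Scalars are real, subspaces are closed and infinite dimensional, and $[x_n]$ is the closed span of $(x_n)$. For $E\subset\N$ the restriction of $x$ to the coordinates in $E$ is written $P_Ex$ or $Ex$. The relation $E<E'$ means $\max E<\min E'$; for vectors it refers to their supports. Given a sequence $(x_i)$ and a finite set $A$ we put $x_A=\sum_{i\in A}x_i$. A sequence $(w_n)$ \emph{dominates} $(u_n)$ if $\norm{\sum c_nu_n}\le C\norm{\sum c_nw_n}$ for some $C$ and all $c\in c_{00}$.

\section{THE GENERAL CONSTRUCTION}

In this section $X$ is a Banach space with a normalized $1$-unconditional basis $(e_i)$. Thus $\norm{x}\le\norm{y}$ whenever $|x|\le|y|$ coordinatewise.

\begin{definition}
A normalized block sequence $(x_i)$ has \emph{almost linear growth} if, as $\#A\to\infty$ and uniformly in $A$,
$$
\frac{\norm{x_A}}{\#A}\to0\qquad\text{and}\qquad\frac{\norm{x_A}}{(\#A)^\theta}\to\infty\quad\text{for every }\theta<1.
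$$
\end{definition}

\begin{theorem}\label{general}
If $(e_i)$ has almost linear growth, then $X$ contains block subspaces $Y,Z$ satisfying {\rm(D1)--(D3)}.
\end{theorem}

We begin with two simple observations. The first explains the role of (D3).

\begin{lemma}[\cite{MP}]\label{proj}
If $Y,Z$ satisfy {\rm(D2)} and {\rm(D3)}, then the projection $P$ of $Y+Z$ onto $Y$ along $Z$ is bounded, and $P-D|_{Y+Z}$ is not strictly singular for any bounded diagonal operator $D$ on $X$.
\end{lemma}

\begin{proof}
By (D2) the sum $Y+Z$ is closed and $P$ is bounded. Suppose that $P-D|_{Y+Z}$ is strictly singular. Then so are $D|_Z$ and $(Id-D)|_Y$. Let $(d_i)$ be the entries of $D$, $F=\{i:|d_i|>1/2\}$ and $G=\N\setminus F$. We have $P_F=D_1D$ and $P_G=D_2(Id-D)$ with $D_1,D_2$ diagonal of norm at most $2$. This contradicts (D3).
\end{proof}

\begin{fact}\label{small}
Let $\N=F\cup G$ be a partition. If a subspace $V$ contains a block sequence $(s_k)$ with $\norm{s_k}\ge1$ and $P_Gs_k\to0$, then $P_F|_V$ is not strictly singular.
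\end{fact}

Indeed, pass to a subsequence with $\sum_k\norm{P_Gs_k}\le1/2$. Then $\norm{P_Gs}\le\norm{s}/2$, and so $\norm{P_Fs}\ge\norm{s}/2$, for all $s\in[s_k]$.

The next lemma supplies the vectors $v_n$.

\begin{lemma}\label{dom}
Let $(x_i)$ have almost linear growth. There is a block sequence $(v_n)$ of $(x_i)$ with $\norm{v_n}\le1$ and the following property. For every $\e>0$ there is $C\ge1$ such that
\begin{equation}\label{key}
\Norm{\sum_nc_nx_{i_n}}\le\e\Norm{\sum_nc_nv_n}+C\norm{c}_\infty
\end{equation}
for all $c\in c_{00}$ and all pairwise distinct indices $i_n$.
\end{lemma}

\begin{proof}
Write $\norm{c}_{[k]}$ for the sum of the $k$ largest of the numbers $|c_n|$.

\begin{claim}\label{james}
For each $k\ge2$ there is a block sequence $(h_n)$ of $(x_i)$ with $\norm{h_n}\le1$ and $\norm{c}_{[k]}\le2\norm{\sum c_nh_n}$ for all $c\in c_{00}$.
\end{claim}

Proof of Claim \ref{james}. Let $\mu(N)=\sup_r\inf\{\norm{x_A}:\#A=N,\ \min A\ge r\}$. Some $N$ satisfies $\mu(kN)>(k-\frac12)\mu(N)$, for otherwise $\mu(k^p)\le(k-\frac12)^p$ for all $p$, against the lower growth condition. Fix $\rho>\mu(N)$ with $(k-\frac12)\rho<\mu(kN)$. Take sets $A_1<A_2<\dots$ of size $N$ with $\norm{x_{A_n}}\le\rho$ and put $h_n=x_{A_n}/\rho$. If $\min A_1$ is large enough, then $\norm{h_B}\ge k-\frac12$ whenever $\#B=k$. A norming functional of $h_B$ is therefore at least $\frac12$ on each $h_n$, $n\in B$. Hence $\norm{\sum c_nh_n}\ge\norm{\sum_{n\in B}|c_n|h_n}\ge\frac12\sum_{n\in B}|c_n|$, as claimed.

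\smallskip

Let $\lambda(N)=\sup_{\#A=N}\norm{x_A}$, and choose $k_1<k_2<\dots$ with $\lambda(N)\le4^{-j}N$ for $N\ge k_j$. Let $(h^j_n)_{n\ge j}$ be given by Claim \ref{james} for $k=k_{j+1}$. After passing to subsequences we have $h^1_1<h^1_2<h^2_2<h^1_3<h^2_3<h^3_3<\dots$. Put
$$
v_n=\sum_{j=1}^n2^{-j}h^j_n.
$$
Fix $c\in c_{00}$ and let $M=\norm{\sum c_nv_n}$. By unconditionality $\norm{\sum_{n\ge j}c_nh^j_n}\le2^jM$, so
$$
\norm{c}_{[k_{j+1}]}\le j\norm{c}_\infty+2^{j+1}M.
$$
Given $m$ and $N$, either $N<k_m$ or $k_j\le N<k_{j+1}$ for some $j\ge m$. In both cases
$$
\lambda(N)\le k_m+\sum_{j\ge m}4^{-j}\min\{N,k_{j+1}\}.
$$
Apply this to the sets $B_t=\{i_n:|c_n|>t\}$ and integrate over $0<t<\norm{c}_\infty$. Since $\int x_{B_t}\,dt=\sum|c_n|x_{i_n}$ and $\int\min\{\#B_t,k\}\,dt=\norm{c}_{[k]}$, we get
$$
\Norm{\sum_nc_nx_{i_n}}\le k_m\norm{c}_\infty+\sum_{j\ge m}4^{-j}\norm{c}_{[k_{j+1}]}\le(k_m+1)\norm{c}_\infty+2^{2-m}M.
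$$
It remains to take $m$ with $2^{2-m}\le\e$.
\end{proof}

We now define the two subspaces. Let $(x_i)$ and $(v_n)$ be as in Lemma \ref{dom}, and let $C_m$ be the constant corresponding to $\e=4^{-m}$. Inequality \eqref{key} is inherited by subsequences of $(v_n)$. So we may assume that between $v_n$ and $v_{n+1}$ there lie two distinct terms of $(x_i)$, which we call $u_n$ and $w_n$, in either order. Split $\N$ into infinite sets $N_1,N_2,\dots$ and put
\begin{equation}\label{yz}
y_n=u_n+2^{-m}v_n,\qquad z_n=u_n+2^mC_mw_n\qquad\text{for }n\in N_m.
\end{equation}

\begin{proposition}\label{pair}
The subspaces $Y=[y_n]$ and $Z=[z_n]$ satisfy {\rm(D1)} and {\rm(D2)}. If $\N=F\cup G$ is a partition and $P_G|_Y$ is strictly singular, then $\inf_{n\in N_m}\norm{P_Fu_n}>0$ for some $m$.
\end{proposition}

\begin{proof}
Property (D1) is clear. For (D2) take finite sums $y=\sum a_ny_n$ and $z=\sum b_nz_n$, and put $d=\norm{y-z}$ and $c_n=\min\{|a_n|,|b_n|\}$. Restricting $y-z$ to the supports of the $v_n$, and then of the $w_n$, we see that
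$$
\Norm{\sum_{n\in N_m}c_nv_n}\le2^md,\qquad C_m\max_{n\in N_m}c_n\le2^{-m}d.
$$
Thus $\norm{\sum_{n\in N_m}c_nu_n}\le2^{1-m}d$ by \eqref{key}, and summation over $m$ gives $\norm{\sum_nc_nu_n}\le2d$. As $|a_n|\le|a_n-b_n|+c_n$, we have $|y|\le|y-z|+\sum_nc_n|u_n|$ coordinatewise. Hence $\norm{y}\le3\norm{y-z}$, which proves (D2).

If all the infima vanish, pick $n_m\in N_m$ with $\norm{P_Fu_{n_m}}\le2^{-m}$. Then $\norm{y_{n_m}}\ge1$ and $\norm{P_Fy_{n_m}}\le2^{1-m}$. By Fact \ref{small}, with $F$ and $G$ interchanged, $P_G|_Y$ is not strictly singular.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
Carry out the construction with $x_i=e_i$, so that $u_n$ and $w_n$ are basis vectors.

Suppose first that $(u_n)_{n\in N_m}$ and $(w_n)_{n\in N_m}$ are not equivalent for any $m$. Exchanging their names on $N_m$ where necessary, we may assume that $(w_n)_{n\in N_m}$ does not dominate $(u_n)_{n\in N_m}$. Define $Y$ and $Z$ by \eqref{yz}. Only (D3) has to be checked, so let $P_G|_Y$ be strictly singular. By Proposition \ref{pair} there is $m$ such that $P_Fu_n\neq0$, that is $P_Gu_n=0$, for all $n\in N_m$. Failure of domination survives the removal of finitely many terms. Hence there are $c^1<c^2<\dots$ in $c_{00}$, supported in $N_m$, with
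$$
\Norm{\sum_nc^k_nu_n}=1,\qquad\Norm{\sum_nc^k_nw_n}\to0\quad(k\to\infty).
$$
The vectors $s_k=\sum_nc^k_nz_n$ satisfy $\norm{s_k}\ge1$ and $\norm{P_Gs_k}\le2^mC_m\norm{\sum_nc^k_nw_n}\to0$. By Fact \ref{small} the operator $P_F|_Z$ is not strictly singular.

Suppose now that the two sequences are equivalent for some $m$ (which cannot happen in a tight by support space). Take instead $Y=[u_n+w_n]_{n\in N_m}$ and $Z=[u_n-w_n]_{n\in N_m}$. They satisfy (D1). The map exchanging $u_n$ with $w_n$, $n\in N_m$, is bounded and equals $Id$ on $Y$ and $-Id$ on $Z$, which gives (D2). The isometry changing the signs of the $w_n$ carries $Z$ onto $Y$ and commutes with $P_F$. So if $P_F|_Z$ is strictly singular, then so is $P_F|_Y$, and $P_G|_Y=(Id-P_F)|_Y$ is not.
\end{proof}

\section{THE CASE OF GOWERS SPACE}

In this section we check that Theorem \ref{general} applies to $X_U$, and afterwards we treat arbitrary subspaces of $X_U$. Let $f(t)=\log_2(t+1)$ and
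$$
\norm{x}_{(n)}=\sup\Bigl\{\sum_{i=1}^n\norm{E_ix}:E_1<\dots<E_n\text{ intervals}\Bigr\}.
$$
The unit vectors form a normalized $1$-unconditional basis of $X_U$, and for $x\in c_{00}$
\begin{equation}\label{normeq}
\norm{x}=\max\Bigl\{\norm{x}_\infty,\ \sup_{n\ge2}\frac{\norm{x}_{(n)}}{f(n)},\ \sup_{x^*,E}|x^*(Ex)|\Bigr\},
\end{equation}
where $E\subset\N$ and $x^*$ runs over the special functionals (see \cite{G,MP}). A special functional of length $k\ge2$ has the form $f(k)^{-1/2}(x_1^*+\dots+x_k^*)$ for certain successive functionals $x_p^*$ of norm at most $1$. For now it does not matter which ones, since we only use the resulting bounds
\begin{equation}\label{bounds}
\sup_n\frac{\norm{x}_{(n)}}{f(n)}\le\norm{x}\le\max\Bigl\{\norm{x}_\infty,\ \sup_{n\ge2}\frac{\norm{x}_{(n)}}{\sqrt{f(n)}}\Bigr\}.
\end{equation}

\begin{fact}\label{growth}
The basis of $X_U$ has almost linear growth.
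\end{fact}

\begin{proof}
By \eqref{bounds} we have $\norm{e_A}\ge\#A/f(\#A)$. Let $\lambda(N)=\sup_{\#A=N}\norm{e_A}$ and $\alpha=\limsup_N\lambda(N)/N\le1$. Given $\beta>\alpha$, there is $b$ with $\lambda(N)\le\beta N+b$ for all $N\ge0$. Hence $\norm{e_A}_{(n)}\le\min\{N,\beta N+nb\}$ when $\#A=N$. By \eqref{bounds}, for every $n_0$,
$$
\lambda(N)\le\max\Bigl\{1,\ \frac{\beta N+n_0b}{\sqrt{f(2)}},\ \frac{N}{\sqrt{f(n_0)}}\Bigr\}.
$$
Divide by $N$ and let in turn $N\to\infty$, $n_0\to\infty$ and $\beta\to\alpha$. This gives $\alpha\le\alpha/\sqrt{f(2)}$, so $\alpha=0$.
\end{proof}

Theorem \ref{general} and Lemma \ref{proj} now yield the main result.

\begin{theorem}[{\cite[Theorem 2.6 and Corollary 2.7]{MP}}]\label{main}
The space $X_U$ contains block subspaces $Y,Z$ satisfying {\rm(D1)--(D3)}. The projection of $Y+Z$ onto $Y$ along $Z$ is bounded and cannot be written as $D|_{Y+Z}+S$ with $D$ diagonal and $S$ strictly singular.
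\end{theorem}

\medskip

We turn to the version for subspaces. Proposition \ref{pair} is still available there, but $u_n$ is no longer a basis vector and a partition may split its support. We handle this with the estimate of Gowers, for which the rest of the definition of $X_U$ is needed.

One fixes $J=\{j_1<j_2<\dots\}\subset\N$ with $f(j_1)>256$ and $\log\log\log j_{i+1}\ge2j_i$, and sets $K=\{j_1,j_3,\dots\}$ and $L=\{j_2,j_4,\dots\}$. An \emph{$(l,g)$-form} is a functional of norm at most $1$ which is a sum of $l$ successive functionals of norm at most $1/g(l)$. The length $k$ of a special functional belongs to $K$. Its terms $x_p^*$ are finitely supported $(l_p,f)$-forms with rational coordinates, whose \emph{weights} are
$$
l_1=j_{2k},\qquad l_{p+1}=\sigma(|x_1^*|,\dots,|x_p^*|).
$$
Here $\sigma$ is a fixed injection into $L$, which grows fast enough that $l_1<\dots<l_k$.

As in \cite{GM}, successive vectors $x_1,\dots,x_N$ (zero terms allowed) form a \emph{RIS} if there are integers $r_1<\dots<r_N$ with $r_1>R(N):=2Nf^{-1}(N^2)/f'(1)$ and
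$$
\norm{x_i}_{(r_i)}\le1,\qquad\sqrt{f(r_i)}>\#\ran(x_1+\dots+x_{i-1}),
$$
where $\ran x$ is the smallest interval containing $\supp x$. Subsequences and coordinate projections of a RIS are again RIS. The following are Lemmas 4, 1, and 3 together with 6, of \cite{GM}, specialized to $X_U$. The function $g$ is the one constructed in \cite{GM0}.

\begin{fact}\label{ris}
{\rm(a)} For every $n$, each block subspace contains a finitely supported $x$ with $\norm{x}=1$ and $\norm{x}_{(n)}\le2$.

{\rm(b)} If $x$ is the sum of a RIS of length $N$ and $x^*$ is an $(l,f)$-form, $l\ge2$, then $|x^*(x)|\le2+N/\sqrt{f(l)}$.

{\rm(c)} For each $K_0\subset K$ there is a function $g$ with $\sqrt f\le g\le f$, equal to $\sqrt f$ on $K_0$ and to $f$ on $[\log M,\exp M]$ for all $M\in J\setminus K_0$, such that the following holds. If $x$ is the sum of a RIS of length $N$ and
$$
\norm{Ex}\le\max\bigl\{1,\ \sup\{|x^*(Ex)|:x^*\text{ an $(l,g)$-form},\ l\ge2\}\bigr\}
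$$
for all intervals $E$, then $\norm{x}\le3N/g(N)$.
\end{fact}

All $(l,f)$-forms, and all restrictions of special functionals of length $l\in K_0$, are $(l,g)$-forms. So by \eqref{normeq} and (c), with $K_0=K$ and $K_0=K\setminus\{N\}$ respectively, the sum $x$ of a RIS of length $N$ satisfies $\norm{x}\le3N/f(N)$ in each of the following cases:
\begin{enumerate}
\item[(R1)] $N\in[\log M,\exp M]$ for some $M\in L$,
\item[(R2)] $N\in K$, and $|x^*(Ex)|\le1$ for all special $x^*$ of length $N$ and all $E\subset\N$.
\end{enumerate}

The next lemma is implicit in \cite{G}. We write out its proof, following the presentations in \cite[Lemma 8]{GM} and \cite{FR2}.

\begin{lemma}\label{gowers}
Let $(z_n)$ be a block sequence in $X_U$ with $\sup_n\norm{z_n}_{(n)}<\infty$, and let $F\subset\N$ satisfy $\inf_n\norm{P_Fz_n}>0$. Then $P_F|_{[z_n]}$ is not strictly singular.
\end{lemma}

\begin{proof}
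Assume that $\norm{z_n}_{(n)}\le1$ and $\norm{P_Fz_n}>\delta>0$. Let $G=\N\setminus F$ and fix $k\in K$. For $N\in L$ with $N\ge j_{2k}$, call $x=\frac{f(N)}{7N}\sum_{i=1}^Nz_{n_i}$ an \emph{$N$-vector} if $z_{n_1},\dots,z_{n_N}$ is a RIS. Such vectors exist arbitrarily far along the basis, and they have three properties.

(i) \emph{There are rational $(N,f)$-forms $x^*$ supported in $F\cap\supp x$ with $x^*(x)>\delta/7$, and $|x^*|$ can be chosen in infinitely many ways.} To see this, add up norming functionals of the vectors $P_Fz_{n_i}$, divide by a number slightly larger than $f(N)$, and perturb.

(ii) \emph{$\norm{x}_{(r)}\le1$ for $r\le N^{1/4}$.} An interval cuts at most two of the $z_{n_i}$ and contains some number $M$ of the others. The sum of the latter has norm at most $\sqrt N$ if $M\le\sqrt N$. Otherwise its norm is at most $3M/f(M)\le6M/f(N)$ by (R1). Thus $\norm{\sum_iz_{n_i}}_{(r)}\le r(2+\sqrt N)+6N/f(N)\le7N/f(N)$.

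(iii) \emph{If $y^*$ is an $(l,f)$-form with $l\in L\setminus\{N\}$ and $l\ge j_{2k}$, then $|y^*(Ex)|\le k^{-2}$ for all $E\subset\N$.} If $l<N$, then $l\le N^{1/4}$ and (ii) gives the bound $1/f(l)$. If $l>N$, then $f(l)\ge N^2$ and Fact \ref{ris}(b) gives the bound $f(N)/N$. Both are at most $k^{-2}$, because $j_{2k}\ge\exp\exp\exp(2k)$.

Choose inductively $l_p$-vectors $x_1<\dots<x_k$ and functionals $x_p^*$ as in (i), where $l_1=j_{2k}$ and $l_{p+1}=\sigma(|x_1^*|,\dots,|x_p^*|)$. Since $\sigma$ is injective, the choice of $x_p^*$ can make $l_{p+1}$ as large as we wish. By (ii) we can therefore make $x_1,\dots,x_k$ a RIS, with $r_p=\lfloor l_p^{1/4}\rfloor$. Let $s=x_1+\dots+x_k$. The special functional formed from the $x_p^*$ shows that
$$
\norm{s}\ge\frac{\delta k}{7\sqrt{f(k)}}.
$$

Let $y^*=f(k)^{-1/2}(y_1^*+\dots+y_k^*)$ be any special functional of length $k$, and let $t\ge0$ be the largest integer with $|y_q^*|=|x_q^*|$ for all $q\le t$. The functionals $y_1^*,\dots,y_t^*$ are supported in $F$. For $q>t$ the weight of $y_q^*$ can equal $l_p$ only if $p=q=t+1$, since $\sigma$ is injective and the weights increase. Estimating this pair by (ii) and all other pairs by (iii), we obtain
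$$
|y^*(EP_Gs)|\le f(k)^{-1/2}(1+k^2\cdot k^{-2})\le1,\qquad E\subset\N.
$$
By (R2) we get $\norm{P_Gs}\le3k/f(k)\le21\delta^{-1}f(k)^{-1/2}\norm{s}$. As $k\in K$ is arbitrary and $s$ can be placed arbitrarily far along the basis, Fact \ref{small} applies.
\end{proof}

\begin{theorem}[{\cite[Theorem 2.10]{MP}}]\label{hered}
Every block subspace of $X_U$ contains block subspaces $Y,Z$ satisfying {\rm(D1)--(D3)}. Every subspace of $X_U$ has a further subspace $W$ carrying a bounded projection which is not of the form $D|_W+S$ with $D$ diagonal on $X_U$ and $S$ strictly singular.
\end{theorem}

\begin{proof}
Use Fact \ref{ris}(a) to choose, in the given block subspace, a normalized block sequence $(x_i)$ with $\norm{x_i}_{(r_i)}\le2$, where $(r_i)$ is strictly increasing, $r_i>R(i)$ and $\sqrt{f(r_i)}>\max\supp x_{i-1}$. Any $N$ of the vectors $x_i/2$, $i\ge N$, form a RIS. Fix $N\in L$. Apart from at most $2N$ elements, a finite set $A$ splits into $N$-element sets of indices $i\ge N$. So \eqref{bounds} and (R1) give
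$$
\frac{\#A}{f(\#A)}\le\norm{x_A}\le2N+\frac{6\,\#A}{f(N)}.
$$
As $N\in L$ is arbitrary, $(x_i)$ has almost linear growth.

Define $Y$ and $Z$ by \eqref{yz}. By Proposition \ref{pair} they satisfy (D1) and (D2), and if $P_G|_Y$ is strictly singular, then $\inf_{n\in N_m}\norm{P_Fz_n}>0$ for some $m$. The vectors $u_n,w_n$ are among the $x_i$ with $i\ge n$, so $\norm{z_n}_{(n)}\le2+2^{m+1}C_m$ for $n\in N_m$. Lemma \ref{gowers}, applied to $(z_n)_{n\in N_m}$, shows that $P_F|_Z$ is not strictly singular. This proves (D3).

Finally let $X$ be any subspace of $X_U$. By the small perturbation principle there are a block subspace $V$ and an isomorphic embedding $U:V\to X$ with $U-Id$ compact. Take $Y,Z\subset V$ as above and $P$ as in Lemma \ref{proj}, and consider the projection $UPU^{-1}$ on $W=U(Y+Z)$. If it were equal to $D|_W+S$, then on $Y+Z$ the operator
$$
P-D=SU+D(U-Id)-(U-Id)P
$$
would be strictly singular, contrary to Lemma \ref{proj}.
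\end{proof}

\end{document}
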